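\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bL}{\mathbf{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\baselineskip=15.5pt
\title[Generalized Dold manifolds]{On the parallelizability and cobordism of generalized Dold manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R25, 57R20, 57R75}
\keywords{Dold manifolds, flag manifolds, stable parallelizability, parallelizability, cobordism}

\begin{abstract}
Let $P$ be the quotient of the product of $\bS^m$ and a complex flag manifold by the involution which is antipodal on the first factor and complex conjugation on the second. Nath and Sankaran determined when $P$ is stably parallelizable. We give a short proof of their theorem, by regarding flags as Hermitian matrices and using the fibration that merges two members of a flag. The proof also shows that a stably parallelizable $P$ is parallelizable exactly when $m$ is odd. We then give a direct proof of their theorem on the cobordism class of $P$ when the flag manifold is a Grassmannian.
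\end{abstract}

\maketitle

\section{Introduction}

Let $n=n_1+\cdots+n_r$ with all $n_j\ge1$. The flag manifold $X=\C G(n_1,\ldots,n_r)$ consists of the orthogonal decompositions $\bL=(L_1,\ldots,L_r)$ of $\C^n$ with $\dim L_j=n_j$. Complex conjugation acts on it, and we set
\[
P(m,X)=P(m;n_1,\ldots,n_r):=(\bS^m\times X)/\!\sim,\qquad (v,\bL)\sim(-v,\bar\bL).
\]
When $X$ is a projective space these are the manifolds that Dold \cite{dold} used as generators of the unoriented cobordism ring $\mathfrak N$. The general construction is due to Nath and Sankaran \cite{ns}; see \cite{sarkar,mandal} for later developments.

A real vector bundle is \emph{stably trivial} if its sum with some trivial bundle is trivial. A manifold $M$ is (\emph{stably}) \emph{parallelizable} if its tangent bundle $\tau M$ is (stably) trivial. We write $\varphi(m)$ for the number of integers $1\le j\le m$ congruent to $0,1,2$ or $4$ modulo $8$, and $\nu_2$ for the $2$-adic valuation. The Hurwitz--Radon number is $\rho(N)=8a+2^b$, where $\nu_2(N)=4a+b$ and $0\le b\le3$. The Grassmannian of $k$-planes in $\C^n$ is denoted $\C G_{n,k}$.

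Our main purpose is to give a simple proof of \cite[Theorem 1.1]{ns}, which we obtain in the following sharper form.

\begin{theorem}\label{parallel}
Let $m\ge1$, $r\ge2$ and $P=P(m;n_1,\ldots,n_r)$.\\
(i) $P$ is stably parallelizable if and only if $n_1=\cdots=n_r=1$ and $2^{\varphi(m)}$ divides $m+1+\binom n2$.\\
(ii) If $P$ is stably parallelizable, then it is parallelizable if and only if $m$ is odd.
\end{theorem}

Part (i), and part (ii) for even $m$, are as in \cite{ns}; the case of the classical Dold manifolds goes back to Korba\v s \cite{korbas}. The sufficient condition for parallelizability given in \cite{ns} is $\rho(m+1)>\rho(m+1+n(n-1))$. This forces $\rho(m+1)>1$, so that $m$ is odd. Hence Theorem \ref{parallel} contains the original statement. It is strictly stronger; see Remark \ref{sharper}.

We also reprove the other theorem in the introduction of \cite{ns}.

\begin{theorem}[{\cite[Theorem 1.2]{ns}}]\label{cobordism}
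Let $m\ge1$ and $1\le k\le n/2$.\\
(i) $P(m,\C G_{n,k})$ bounds if $\nu_2(k)<\nu_2(n)$.\\
(ii) It does not bound if $\nu_2(k)\ge\nu_2(n)$ and $m$ is even.
\end{theorem}

The original proof of Theorem \ref{parallel} uses a formalism of conjugate vector bundles, Lam's tangent bundle formula and functor $\mu^2$ \cite{lam}, the classification of stably parallelizable flag manifolds \cite{sz}, and the Bredon--Kosi\'nski theorem \cite{bk}. We use none of these. Instead we compute one normal bundle and consider one fibration, which replaces $L_1,L_2$ by $L_1+L_2$. If $n_1>1$, its fibre is not stably parallelizable. If all $n_j=1$, its fibre is a $2$-sphere, and for odd $m$ the bundle $\tau P$ is pulled back from the base, where it can be trivialized for dimension reasons. Beyond textbook material we need only Adams' computation of $KO(\R P^m)$, which \cite{ns} also uses and which is the source of the number $2^{\varphi(m)}$.

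The original proof of Theorem \ref{cobordism} uses the structure of real Clifford algebras, a formula for the Stiefel--Whitney classes of $P(m,X)$, and Sankaran's determination of the Grassmannians that bound \cite{sankaran}. We replace the first by explicit signed permutation matrices, dispense with the second, and prove what we need of the third. Like \cite{ns}, we rely on a fixed point theorem of Conner and Floyd.

Several of the ideas have earlier sources. The description of flags by Hermitian matrices is classical (see \cite{knutson}), and Lemma \ref{normal} is a geometric form of the identity derived with $\mu^2$ in \cite{lam} and \cite[Proposition 3.5]{ns}. Passing to a Grassmannian fibre and then to a projective subspace follows \cite{sz,tz}. Our use of a vector field on the base adapts Staples' argument for products of spheres \cite{staples}; see also \cite{sutherland}. Sources for the cobordism argument are given in \S\ref{cob}. Statements of \cite{ns} are quoted from its arXiv version.

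\section{Vector bundles over $P(m;n_1,\ldots,n_r)$}

Write $P=P(m;n_1,\ldots,n_r)$ and $d=\binom n2$. In this section we allow $r=1$, in which case $P=\R P^m$. Let $\epsilon$ be the trivial real line bundle, $\zeta$ the Hopf line bundle over $\R P^m$, and $\xi=\pi^*\zeta$, where $\pi:P\to\R P^m$ is the projection. We use two standard results.

\begin{itemize}
\item[(A)] The bundle $N\zeta$ is stably trivial if and only if $2^{\varphi(m)}$ divides $N$ \cite[Theorem 7.4]{adams}.
\item[(B)] A stably trivial real vector bundle over a finite complex is trivial if its rank exceeds the dimension of the complex \cite[Lemma 3.5]{km}.
\end{itemize}

If $\bL$ is a flag of coordinate subspaces, then $[v]\mapsto[v,\bL]$ is a section of $\pi$. So (A) holds with $\xi$ in place of $\zeta$.

\subsection{Flags as Hermitian matrices}
Let $H$ be the real vector space of Hermitian $n\times n$ matrices, with inner product $\tr(AC)$. For a flag $\bL$, let $\Pi_j\in H$ be the orthogonal projection onto $L_j$. Let $E_\bL\subset H$ consist of the matrices that preserve every $L_j$ and have trace zero on each of them. Conjugation carries $E_\bL$ to $E_{\bar\bL}$, so these spaces form a vector bundle $\eta$ over $P$, of rank $\sum(n_j^2-1)$.

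\begin{lemma}\label{normal}
There is an isomorphism
\[
\tau P\oplus\eta\oplus(r+1)\epsilon\cong(m+1+d)\xi\oplus(n+d)\epsilon.
\]
In particular, $\tau P\oplus\eta$ is stably trivial if and only if $2^{\varphi(m)}$ divides $m+1+d$.
\end{lemma}

\begin{proof}
The map $\bL\mapsto A=\sum_j j\,\Pi_j$ embeds $X$ in $H$ as an orbit of $U(n)$. The tangent vectors at $A$ are the commutators $[K,A]$ with $K$ skew-Hermitian. For $C\in H$ we have $\tr([K,A]C)=\tr(K[A,C])$, and $[A,C]$ is skew-Hermitian. So $C$ is normal to $X$ exactly when it commutes with $A$, that is, when it preserves every $L_j$. Hence, at $(v,\bL)\in\bS^m\times X$,
\[
\R^{m+1}\oplus H=T_{(v,\bL)}(\bS^m\times X)\oplus E_\bL\oplus\R v\oplus\R\Pi_1\oplus\cdots\oplus\R\Pi_r.
\]
The linear involution $(u,C)\mapsto(-u,\bar C)$ carries this decomposition, together with the vectors $v,\Pi_1,\ldots,\Pi_r$, to the corresponding data at $(-v,\bar\bL)$. The right side therefore descends to $\tau P\oplus\eta\oplus(r+1)\epsilon$. On the left, the involution is $+1$ on the real symmetric matrices, of dimension $n+d$. It is $-1$ on $\R^{m+1}$ and on the purely imaginary matrices in $H$, of total dimension $m+1+d$. This gives the isomorphism, and the last assertion follows from (A).
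\end{proof}

\subsection{Grassmann manifolds}
Let $\gamma$ be the tautological bundle over $\C G_{N,k}$. Its tangent bundle is $\tau=\Hom(\gamma,\gamma^\perp)$, and $\gamma\oplus\gamma^\perp$ is trivial. Thus
\begin{equation}\label{grass}
\tau\oplus\End(\gamma)\cong N\gamma^*.
\end{equation}

\begin{lemma}\label{pontrjagin}
If $N-k\ge k\ge1$ and $N-k\ge2$, then $\C G_{N,k}$ is not stably parallelizable.
\end{lemma}

\begin{proof}
Embed $\C P^2$ in $\C G_{N,k}$ by $\ell\mapsto\ell\oplus\C^{k-1}\subset\C^3\oplus\C^{k-1}\subset\C^N$. Over $\C P^2$, the bundle $\gamma$ is the sum of the tautological line bundle $\lambda$ and a trivial bundle of rank $k-1$. So $\End(\gamma)$ is the sum of $(k-1)(\lambda\oplus\lambda^*)$ and a trivial bundle. Both $\lambda$ and $\lambda^*$ have first Pontrjagin class $c_1(\lambda)^2$, which generates $H^4(\C P^2;\Z)\cong\Z$. By \eqref{grass},
\[
p_1(\tau|_{\C P^2})=(N-2k+2)\,c_1(\lambda)^2\ne0.\qedhere
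\]
\end{proof}

\section{The tangent bundle of $P(m;n_1,\ldots,n_r)$}

\begin{proof}[Proof of Theorem \ref{parallel}]
We may reorder the $n_j$ so that $n_1\ge\cdots\ge n_r$. Consider the smooth fibre bundle
\[
q:P\to B:=P(m;n_1+n_2,n_3,\ldots,n_r)
\]
given by $q[v,\bL]=[v,(L_1+L_2,L_3,\ldots,L_r)]$. Its fibre is $\C G_{n_1+n_2,n_2}$.

(i) Suppose that $n_1\ge2$. The fibre has trivial normal bundle in $P$, and by Lemma \ref{pontrjagin} it is not stably parallelizable. So $P$ is not stably parallelizable. If all $n_j=1$, then $\eta=0$ and Lemma \ref{normal} is the assertion.

(ii) Now all $n_j=1$ and $2^{\varphi(m)}$ divides $m+1+d$. If $m$ is even, then $\chi(P)=\frac12\chi(\bS^m)\chi(X)=n!\ne0$, so $P$ is not parallelizable.

Let $m$ be odd, and let $\eta$ now denote the bundle of Lemma \ref{normal} over $B$. Since $B$ has the same $m$ and $n$ as $P$, that lemma shows that $\tau B\oplus\eta$ is stably trivial. A fibre of $\eta$ is the $3$-dimensional space of traceless Hermitian operators on the plane $L_1+L_2$. Such an operator of norm $\sqrt2$ has eigenvalues $\pm1$, so it equals $\Pi_1-\Pi_2$ for exactly one ordered splitting of the plane into orthogonal lines. Thus $q$ is the sphere bundle of $\eta$, and the bundle $\tau_q$ of tangents along its fibres satisfies $\epsilon\oplus\tau_q\cong q^*\eta$.

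The vector field $v\mapsto\sqrt{-1}\,v$ on $\bS^m\subset\C^{(m+1)/2}$ is invariant under the antipodal map, so it induces a nowhere zero vector field on $B$. Write $\tau B\cong\beta\oplus\epsilon$. Then
\[
\tau P\cong q^*\tau B\oplus\tau_q\cong q^*\beta\oplus\epsilon\oplus\tau_q\cong q^*(\beta\oplus\eta).
\]
The bundle $\beta\oplus\eta$ is stably trivial and has rank $\dim B+2$. By (B) it is trivial, and hence so is $\tau P$.
\end{proof}

\begin{remark}\label{sharper}
The inequality $\rho(m+1)>\rho(m+1+2d)$ of \cite{ns} is in fact never satisfied by a stably parallelizable $P$. Put $a=\nu_2(m+1)$. The numbers $1,2,\ldots,2^{a-1}$ are counted by $\varphi(m)$, so $a\le\varphi(m)$. If $2^{\varphi(m)}$ divides $m+1+d$, it follows that $2^a$ divides $d$. Then $\nu_2(m+1+2d)=a$, and the two values of $\rho$ agree. By contrast, Theorem \ref{parallel} gives infinitely many parallelizable examples for each odd $m$, because $\binom n2$ takes every residue modulo a power of $2$ infinitely often. The smallest example is the $13$-manifold $P(1;1,1,1,1)$.
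\end{remark}

\subsection{Unoriented cobordism}\label{cob}
From now on cohomology and Chern classes are taken modulo $2$. For a closed manifold $M$ we write $\mu_M$ for the fundamental class and $[M]$ for the class in $\mathfrak N$. We use the following classical theorems.

\begin{itemize}
\item[(C)] A closed manifold with a smooth action of an elementary abelian $2$-group without stationary points bounds \cite[Theorem 30.1]{cf}.
\item[(D)] $\mathfrak N$ is a polynomial algebra over $\Z_2$, and $[M]=0$ if and only if all Stiefel--Whitney numbers of $M$ vanish \cite{thom}.
\end{itemize}

The next lemma is a case of the theorem of \cite{sankaran}. The characteristic number we use appears, for real Grassmannians, in Das \cite[\S3]{das}, who builds on \cite{sankaran} and evaluates it on a flag manifold. We evaluate it by induction on $k$.

\begin{lemma}\label{odd}
If $n$ is odd and $0\le k\le n/2$, then $[\C G_{n,k}]\ne0$.
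\end{lemma}

\begin{proof}
For $j\ge1$ let $s_j$ be the $j$-th power sum of the Chern roots $x_a$ of $\gamma$. The Chern roots $x_a-x_b$ of $\End(\gamma)$ are zero or occur in pairs that are equal modulo $2$. By \eqref{grass}, since $n$ is odd, $s_j$ is also the $j$-th power sum for $\tau$. So it is a polynomial in the Stiefel--Whitney classes of $\C G_{n,k}$, and it suffices to show that
\begin{equation}\label{number}
\langle s_{n-1}s_{n-3}\cdots s_{n-2k+1},\,\mu_{\C G_{n,k}}\rangle=1.
\end{equation}
This is clear for $k=0$, so let $k\ge1$.

Let $c(t)=\sum c_it^i$ and $\bar c(t)=\sum\bar c_it^i$ be the Chern polynomials of $\gamma$ and $\gamma^\perp$, of degrees at most $k$ and $n-k$. The relation $c(t)\bar c(t)=1$ gives $c_k\bar c_{n-k-1}=c_{k-1}\bar c_{n-k}$. Newton's identity $\sum s_jt^{j-1}=c'(t)\bar c(t)$ then gives
\[
s_{n-1}=k\,c_k\bar c_{n-k-1}+(k-1)\,c_{k-1}\bar c_{n-k}=c_k\bar c_{n-k-1}.
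\]
Projecting the basis vector $e_n$ to $\gamma$ gives a section transverse to zero, so $c_k$ is dual to $\{V: V\perp e_n\}=\C G_{n-1,k}$. On this submanifold $\bar c_{n-k-1}$ is the top Chern class of the complement of $\gamma$ in $\C^{n-1}$. Projecting $e_1$ to that complement shows that this class is dual to $\{V: e_1\in V\perp e_n\}=\C G_{n-2,k-1}$. Thus $s_{n-1}$ is dual to $\C G_{n-2,k-1}$. There $\gamma$ is the sum of the tautological bundle and a trivial line, so each $s_j$ restricts to $s_j$. Hence \eqref{number} follows from the same formula for $(n-2,k-1)$.
\end{proof}

Write $n=2^en_0$ with $n_0$ odd. Let $U$ be the complex vector space with orthonormal basis $u_c$, $c\in\Z_2^e$, and let $G=\Z_2^e\times\Z_2^e$. For $(a,b)\in G$ define
\[
\theta_{a,b}\,u_c=(-1)^{b\cdot c}u_{a+c}.
\]
These are the real Pauli matrices; they take the place of the Clifford generators in \cite{ns}. They are orthogonal and satisfy
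\begin{equation}\label{pauli}
\theta_{a,b}\,\theta_{a',b'}=(-1)^{b\cdot a'}\theta_{a+a',b+b'}.
\end{equation}
Identify $\C^n$ with $U\otimes\C^{n_0}$. Signs act trivially on subspaces, so the maps $\theta_g\otimes1$ define an action of $G$ on $X=\C G_{n,k}$. It commutes with complex conjugation.

The cobordism relation below is known from \cite{sankaran}; we derive it from this action by the usual gluing argument of equivariant cobordism.

\begin{lemma}\label{power}
If $2^e\nmid k$, then $G$ has no stationary point on $X$. If $k=2^ek_0$, then $[X]=[X_0]^{4^e}$, where $X_0=\C G_{n_0,k_0}$.
\end{lemma}

\begin{proof}
Let $G$ act on $\End(U)$ by conjugation. By \eqref{pauli}, $\theta_{a',b'}$ is an eigenvector with character $(a,b)\mapsto(-1)^{b\cdot a'+b'\cdot a}$. These $4^e$ characters are distinct, and $\dim\End(U)=4^e$. So the $\theta_g$ form a basis of $\End(U)$, and $\End(U)$ is the regular representation $\C[G]$. A stationary subspace is therefore the same as an $\End(U)$-submodule, that is, a subspace of the form $U\otimes W$. This proves the first assertion.

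Let $k=2^ek_0$; we may assume $e\ge1$. The stationary set is $X_0$, and
\[
\Hom(U\otimes W,U\otimes W^\perp)=\End(U)\otimes\Hom(W,W^\perp).
\]
Thus $\tau X|_{X_0}\cong\C[G]\otimes\tau X_0$ as a $G$-bundle. Let $Y=\prod_{g\in G}X_0$, with $G$ permuting the factors by translation. Its stationary set is the diagonal $X_0$, and again $\tau Y|_{X_0}\cong\C[G]\otimes\tau X_0$. In both cases the normal bundle of $X_0$ is the sum of the nontrivial isotypic summands. So we may identify closed invariant tubular neighbourhoods of $X_0$ in $X$ and in $Y$ equivariantly; call them $D$.

Join $X\times[0,1]$ to $Y\times[2,3]$ by $D\times[1,2]$ and smooth the corners. The boundary of the result is $X\sqcup Y\sqcup Z$, where $Z$ is obtained by gluing $X\setminus\operatorname{int}D$ to $Y\setminus\operatorname{int}D$ along $\partial D$. The group $G$ acts on $Z$ without stationary points, so $[Z]=0$ by (C). Hence $[X]=[Y]=[X_0]^{4^e}$.
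\end{proof}

\begin{proof}[Proof of Theorem \ref{cobordism}]
Let $X=\C G_{n,k}$ and $P=P(m,X)$.

(i) The group $G$ acts on $P$ by $g[v,V]=[v,gV]$. Since $v\ne-v$, a point $[v,V]$ is stationary only if $V$ is. By Lemma \ref{power} there is no such point, so $[P]=0$ by (C).

(ii) Lemmas \ref{odd} and \ref{power}, with (D), give $[X]\ne0$. Choose a monomial $w_I$ in the Stiefel--Whitney classes with $\langle w_I(X),\mu_X\rangle=1$. As in \cite[\S3.2]{ns}, we multiply it by $w_1^m$.

The complex dimension $k(n-k)$ of $X$ is even, because $n$ is odd whenever $k$ is. So conjugation preserves the orientation of $X$, while the antipodal map reverses that of $\bS^m$. Thus $\bS^m\times X\to P$ is the orientation cover, and $w_1(P)=\pi^*w_1(\zeta)$. Since $w_1(\zeta)^m$ is dual to a point of $\R P^m$, the class $w_1(P)^m$ is dual to a fibre $X$ of $\pi$. This fibre has trivial normal bundle, so
\[
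\langle w_1(P)^m\,w_I(P),\mu_P\rangle=\langle w_I(X),\mu_X\rangle=1.
\]
Therefore $[P]\ne0$.
\end{proof}

\end{document}
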